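\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\def\op{\operatorname}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}

\title{The Finiteness Theorem and the Topological Obstruction
on Manifolds with Fibered Boundary: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Local boundary conditions yield Fredholm problems only for elliptic
operators whose Atiyah--Bott obstruction \cite{AB} vanishes, whereas
global conditions of Atiyah--Patodi--Singer type are always available.
Savin and Sternin \cite{SS} connected these two cases by fibering the
boundary over a base $X$ and admitting projections that are nonlocal
along the fibers. Their main result has two parts. First, such a
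problem is Fredholm if and only if its principal symbol and its
operator symbol are invertible (the finiteness theorem). Second, a
Fredholm problem can exist only if the direct image in $K^1(T^*X)$ of
the Atiyah--Bott obstruction is zero. The present paper gives a short
proof of both parts, for operators of any order between arbitrary
vector bundles and in all Sobolev spaces where the problem is defined.

The difficulty is that a family of pseudodifferential operators
($\psi$DO's) in the fibers is not a $\psi$DO on the total space. In
\cite{SS} this is overcome by a calculus of discontinuous symbols,
which requires an approximation theorem in a Fr\'echet algebra, Sobolev
estimates for operator-valued symbols, a composition formula, and an
upper estimate of the norm modulo compact operators. Savin's later
$K$-homological treatment \cite{Sa} takes the resulting description of
the Calkin algebra from \cite{SS}. (For the relation of the Calder\'on
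projection to $K$-homology, see also \cite{Fr}.)

We replace these four steps by one observation: \textit{the commutator
of a family with a projectable vector field is a family of the same
order}. It implies that the functions on the unit ball bundle
$B^*X$ define central elements of the Calkin algebra, and that these
elements and the families generate the algebra. By Schur's lemma, an
irreducible representation then sees only an ordinary $\psi$DO on a
single fiber. Interior points of the ball give the principal symbol,
and boundary points give the operator symbol. The obstruction is the
index of a family over the same ball.

Several of the tools are borrowed. Localization over a central
subalgebra is the Allan--Douglas principle \cite{Do}; for localization
on singular manifolds, see \cite{NSS}. Generators of the form
$Z\Lambda^{-1}$ come from the comparison algebras of Cordes \cite{Co}.
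The passage to subspaces uses a device of Seiler \cite{Sei}. Testing on
oscillating functions is classical and is also used in \cite{SS}. The
plan of Section~\ref{s6}, to deform a family over a ball to an
invertible one, is that of \cite{SS}. Besides the elementary theory of
$C^*$-algebras and of classical $\psi$DO's on closed manifolds, we use
three results, each stated where it is needed: the Calder\'on--Seeley
theorem, the Atiyah--Bott linearization, and the index theorem for
families. These also underlie \cite{SS}, from which we take
definitions but no results.

The paper is organized as follows. The symbols are defined in
Section~\ref{s1}, and the Calkin algebra is studied in
Sections~\ref{s2} and~\ref{s3}. Section~\ref{s4} treats operators in
subspaces. The finiteness theorem is proved in Section~\ref{s5} and the
obstruction theorem in Section~\ref{s6}. In the Appendix we check that
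all boundary operators admitted in \cite{SS} belong to our algebra.

\section{Symbols}\label{s1}

Let $\pi:N\to X$ be a smooth fiber bundle of closed manifolds with
fibers $Y_x$. All operators act in sections of a Hermitian vector
bundle $W$ over $N$. Choose metrics for which $\pi$ is a Riemannian
submersion. Every covector then has an orthogonal decomposition
\[
\zeta=w+\eta,\qquad w\in\pi^*T^*X,\quad \eta\in T^*Y_x .
\]
A \textit{family of order $m$} is a smooth family $F=\{F_x\}_{x\in X}$
of classical $\psi$DO's of order $m$ on the fibers.

Let $\Omega$ be the compact space of pairs $(w,\omega)$ of a horizontal
and a vertical covector at the same point of $N$, with $|w|\le1$ and
$|\omega|=1$. The map
\begin{equation}\label{blow}
(w,\omega)\longmapsto w+c(w)\,\omega,\qquad c(w)=\sqrt{1-|w|^2},
\end{equation}
identifies the part $|w|<1$ of $\Omega$ with
$S^*N\setminus\pi^*S^*X$. The part $|w|=1$ records the direction
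$\omega$ from which a point of $\pi^*S^*X$ is approached. Thus
$\Omega$ is the compactification used in \cite{SS}.

For $T=S^*X$ or $T=B^*X$, let $\Psi(T)$ be the $C^*$-algebra of
continuous functions that assign to a point $w\in T$ over $x$ an
element of the $L^2$-norm closure of the zero-order $\psi$DO's on
$Y_x$. Note that the fiberwise principal symbol of an element of
$\Psi(B^*X)$ is a function on $\Omega$.

\begin{Def}
A \textit{symbol} is a pair
$a=(a_N,a_X)\in C(\Omega,\op{End}W)\oplus\Psi(S^*X)$ such that the
principal symbol of $a_X$ is the restriction of $a_N$ to $|w|=1$. The
components are called the \textit{principal symbol} and the
\textit{operator symbol}. Symbols form a $C^*$-algebra $\Sigma$.
\end{Def}

\noindent{\bf Example 1.} A zero-order $\psi$DO $A$ on $N$ with
principal symbol $a$ has a symbol $\sigma(A)\in\Sigma$. Here
$\sigma_N(A)$ is the pull-back of $a$ under \eqref{blow}, and
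$\sigma_X(A)(w)$ is multiplication by $a(\pi^*w)$ on $Y_x$.

\medskip
\noindent{\bf Example 2.} A zero-order family $F$ has a symbol
$\sigma(F)\in\Sigma$. Here $\sigma_N(F)(w,\omega)$ is the principal
symbol of $F_x$ at $\omega$, and $\sigma_X(F)(w)=F_x$.

\medskip
We shall often use \textit{spectral permanence}: an element of a unital
$C^*$-subalgebra is invertible there as soon as it is invertible in
the ambient algebra.

\begin{Lem}\label{symb}
Let $a\in\Sigma$.

1) The symbol $a$ is invertible if and only if $a_N$ is invertible at
each point of $S^*N\setminus\pi^*S^*X$ and $a_X$ is invertible at each
point of $S^*X$.

2) There is a \emph{lift} $\widetilde a\in\Psi(B^*X)$ with principal
symbol $a_N$ and with restriction $a_X$ to $S^*X$.
\end{Lem}

\begin{proof}
1) Necessity is clear. Conversely, for $|w|=1$ the function $a_N$ is
the principal symbol of an invertible operator, so it is invertible on
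all of $\Omega$. By compactness, the pointwise inverses of $a_N$ and
$a_X$ are uniformly bounded, and spectral permanence applies.

2) Take any $A\in\Psi(B^*X)$ with principal symbol $a_N$ and add the
continuous compact-valued function $|w|\,(a_X-A)(w/|w|)$.
\end{proof}

\section{Families in Sobolev spaces}\label{s2}

Using local orthonormal frames and partitions of unity of the form
$\sum\varphi_\alpha^2=1$, choose finitely many real vector fields $v_j$
on $N$, each either vertical or the horizontal lift of a field on $X$,
such that
\[
\sum_{\rm hor}\langle v_j,\zeta\rangle^2=|w|^2,\qquad
\sum_{\rm vert}\langle v_j,\zeta\rangle^2=|\eta|^2 .
\]
Fix a connection in $W$ and set
\[
Z_j=-i\nabla_{v_j},\qquad \Lambda=\Bigl(1+\sum Z_j^*Z_j\Bigr)^{1/2}.
\]
Then $\Lambda^s$ is a classical $\psi$DO with principal symbol
$|\zeta|^s$. We equip $H^s=H^s(N,W)$ with the norm
$\|\Lambda^su\|_{L^2}$. The sign $\equiv$ denotes equality modulo the
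ideal $\cK$ of compact operators.

In a local trivialization of $\pi$, each of the operators $Z_j,Z_j^*$
is the sum of a vector field in $x$ with coefficients depending only on
$x$ and a first-order differential operator in the fiber with scalar
principal symbol. Consequently,
\begin{equation}\label{comm}
\text{if $F$ is a family of order $m$, then so are $[Z_j,F]$ and
$[Z_j^*,F]$.}
\end{equation}

\begin{Lem}\label{conj}
A family $F$ of order $m\in\{0,1\}$ is bounded from $H^s$ to $H^{s-m}$
for all real $s$, with norm controlled by finitely many seminorms of
$F$. Moreover, in $L^2$ one has
\begin{equation}\label{key}
\Lambda^{z}F\Lambda^{-m-z}\equiv F\Lambda^{-m},\qquad z\in\mathbb C .
\end{equation}
\end{Lem}

\begin{proof}
1) Let $m=0$. By Fubini's theorem, $\|F\|_{L^2\to L^2}\le\max_x\|F_x\|$.
Induction using \eqref{comm} gives boundedness in $H^1,H^2,\dots$ The
adjoint of a family is a family, so duality and interpolation give all
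$s$, with bounds locally uniform in $s$. A family of order $1$ can be
written as $F_0+\sum_{\rm vert}F_jZ_j$ with families of order zero: the
principal symbol of $F_j$ is that of $F$ multiplied by
$\langle v_j,\eta\rangle/|\eta|^2$.

2) Denote the left-hand side of \eqref{key} by $\Phi(z)$. Since
$\Lambda^{it}$ is unitary for real $t$, part 1) shows that $\Phi$ is
bounded on each vertical strip. Its matrix elements in an eigenbasis of
$\Lambda$ are entire, so $\Phi$ is entire in the operator norm. By
\eqref{comm}, the commutator
\[
[\Lambda^2,F]=\sum\bigl(Z_j^*[Z_j,F]+[Z_j^*,F]Z_j\bigr)
\]
has order $m+1$ in the Sobolev scale. Therefore
\[
\Phi(z+2)-\Phi(z)=\Lambda^z[\Lambda^2,F]\Lambda^{-m-2-z}
\]
has order $-1$ and is compact. The image of $\Phi$ in the Calkin
algebra is thus periodic, and hence bounded on $\mathbb C$. By
Liouville's theorem it is constant.
\end{proof}

\section{Calkin algebra}\label{s3}

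Let $\cA$ be the $C^*$-algebra in $L^2(N,W)$ generated by the
zero-order $\psi$DO's, the zero-order families, and $\cK$.

\begin{Prop}\label{hom}
The symbols of Examples 1 and 2 extend to a $*$-homomorphism
$\sigma:\cA\to\Sigma$ vanishing on $\cK$.
\end{Prop}

\begin{proof}
Let $A$ be a finite sum of products of generators, and let $a$ be the
same expression in their symbols, compact operators being given the
symbol zero. It suffices to show that $\|a\|\le\|A\|$.

Recall the following property of a zero-order $\psi$DO $C$ with
principal symbol $\gamma$. If $\varphi$ is a smooth real function and
$u\in L^2$ vanishes outside $\{d\varphi\ne0\}$, then, as $t\to+\infty$,
we have $e^{it\varphi}u\to0$ weakly and
$e^{-it\varphi}Ce^{it\varphi}u\to\gamma(d\varphi)u$ in $L^2$. We use
two kinds of phases.

a) Let $\varphi\in C^\infty(N)$, and let $U$ be the set where its
differential along the fibers is nonzero. Then
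$e^{-it\varphi}Ae^{it\varphi}u\to a_N(d\varphi)u$ for $u\in L^2(U)$.

b) Let $\varphi\in C^\infty(X)$ and $U=\pi^{-1}\{d\varphi\ne0\}$. Then
$e^{-it\varphi}Ae^{it\varphi}u\to a_X(d\varphi)u$ for $u\in L^2(U)$.

Indeed, for $\psi$DO's and compact operators both claims follow from
the property just recalled. For a family, a) is that property in each
fiber together with dominated convergence, and b) holds because the
family commutes with $e^{it\varphi}$. The claims pass to products, since
the conjugated operators are uniformly bounded and their limits
preserve $L^2(U)$.

It follows that $|a_N(d\varphi)|\le\|A\|$ in case a) and
$\|a_X(d\varphi)\|\le\|A\|$ in case b), everywhere over $U$. Every
covector is a value of some $d\varphi$, so $\|a\|\le\|A\|$.
\end{proof}

Modulo $\cK$, the closure of the zero-order $\psi$DO's on $N$ is
$C(S^*N,\op{End}W)$. For $f\in C(B^*X)$, denote by
$\widehat f\in\cA/\cK$ the element corresponding to the scalar function
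$w+\eta\mapsto f(w)$ on $S^*N$. In particular, $\widehat c$ corresponds
to $|\eta|$.

\begin{Lem}\label{center}
1) The elements $\widehat f$ are central in $\cA/\cK$.

2) $R\,\widehat c=0$ in $\cA/\cK$ for every family $R$ of order $-1$.

3) The finite sums $\sum\widehat f_kF_k$, where the $F_k$ are zero-order
families, are dense in $\cA/\cK$.
\end{Lem}

\begin{proof}
1) We only have to commute $\widehat f$ with a zero-order family $F$.
By the Stone--Weierstrass theorem, $C(B^*X)$ is generated by $C(X)$ and
the functions $\langle v_j,w\rangle$ with $v_j$ horizontal. Functions
on $X$ commute with $F$. For the remaining generators, $\widehat f$ is
the class of $Z_j\Lambda^{-1}$, and \eqref{comm} and \eqref{key} give
\[
FZ_j\Lambda^{-1}\equiv Z_jF\Lambda^{-1}
=Z_j\Lambda^{-1}\,(\Lambda F\Lambda^{-1})\equiv Z_j\Lambda^{-1}F .
\]

2) Let $L=L_0^*L_0$, where $L_0$ is a family with principal symbol
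$|\eta|^{1/2}$. By Lemma~\ref{conj},
\[
L\Lambda^{-1}\equiv\Lambda^{-1/2}L\Lambda^{-1/2}\ge0,\qquad
(L\Lambda^{-1})^*L\Lambda^{-1}\equiv
\sum_{\rm vert}\Lambda^{-1}Z_j^*Z_j\Lambda^{-1},
\]
where the second relation holds because $L^2-\sum_{\rm vert}Z_j^*Z_j$
is a family of order~$1$. The last sum represents $\widehat c^{\,2}$.
By uniqueness of the positive square root, $L\Lambda^{-1}$ represents
$\widehat c$. Now $RL$ is bounded, so $RL\Lambda^{-1}$ is compact.

3) By 1), the closure of these sums is an algebra. It contains the
families, in particular the endomorphisms of $W$, and it contains
$Z_j\Lambda^{-1}$ for horizontal $v_j$. For vertical $v_j$, write
$Z_j=FL+F'$ with zero-order families $F,F'$. Then $Z_j\Lambda^{-1}$
represents $F\widehat c$ and also lies in this algebra. By the
Stone--Weierstrass theorem, the endomorphisms of $W$ and the symbols of
all the $Z_j\Lambda^{-1}$ generate $C(S^*N,\op{End}W)$. So the algebra
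contains all zero-order $\psi$DO's as well.
\end{proof}

\begin{Theo}\label{calkin}
The homomorphism $\sigma:\cA/\cK\to\Sigma$ is injective.
\end{Theo}

\begin{proof}
The norm in a $C^*$-algebra is the supremum of the norms in its
irreducible representations. By Lemma~\ref{center}, it is therefore
enough to prove that $\|\rho(A)\|\le\|\sigma(A)\|$ for
$A=\sum\widehat f_kF_k$ and for every irreducible representation $\rho$
of $\cA/\cK$.

By Schur's lemma, there is a point $w\in B^*X$, lying over some
$x\in X$, such that $\rho(\widehat f)=f(w)$ for all $f$. Hence
$\rho(A)=\rho(F)$, where $F$ is the family $\sum f_k(w)F_k$.
Furthermore, $\rho(F)=\rho(\chi F)$ for every smooth $\chi:X\to[0,1]$
with $\chi(x)=1$. Shrinking the support of $\chi$, we obtain
\begin{equation}\label{fiber}
\|\rho(A)\|\le\|F_x\| .
\end{equation}
If $|w|=1$, then $F_x=\sigma_X(A)(w)$, and we are done.

If $|w|<1$, then $\rho(\widehat c)=c(w)\ne0$, so $\rho$ annihilates all
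families $R$ of order $-1$. Thus \eqref{fiber} also holds with $F+R$ in
place of $F$. Here $R_x$ can be any smoothing operator on $Y_x$. The
classical formula for the norm of a $\psi$DO modulo compact operators
now gives
\[
\|\rho(A)\|\le\inf_R\|F_x+R_x\|
=\max_{\omega\in S^*Y_x}|\sigma_N(A)(w,\omega)|\le\|\sigma(A)\|.
\qedhere
\]
\end{proof}

\begin{Def}
For $s\in\mathbb R$, let $\cA_s=\Lambda^{-s}\cA\Lambda^s$. This is a
$C^*$-algebra of operators in $H^s$. The \textit{symbol} of $A\in\cA_s$
is $\sigma(\Lambda^sA\Lambda^{-s})$ and is again denoted by $\sigma(A)$.
\end{Def}

By the ordinary calculus and \eqref{key}, every $\cA_s$ contains the
zero-order $\psi$DO's and families, and their symbols are those of
Examples 1 and 2. The boundary operators in \cite{SS} are taken from a
class $\Psi^0(N,\pi)$ defined by an explicit quantization of smooth
symbols. This definition is recalled in the Appendix, where we prove
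the following statement.

\begin{Prop}\label{quant}
An operator in $\Psi^0(N,\pi)$ obtained by quantizing a symbol $a$
belongs to $\cA_s$ for every $s$, and its symbol is $a$.
\end{Prop}

\section{Operators in subspaces}\label{s4}

Let $e_1,e_2$ be idempotents, not necessarily self-adjoint, in a unital
$C^*$-algebra. We say that $b=e_2be_1$ is \textit{invertible from $e_1$
to $e_2$} if there is $b'=e_1b'e_2$ with $b'b=e_1$ and $bb'=e_2$. The
next lemma (cf.~\cite{Sei}) reduces this to ordinary invertibility.

\begin{Lem}\label{toep}
The element $b$ is invertible from $e_1$ to $e_2$ if and only if
\[
h_1=b^*b+(1-e_1)^*(1-e_1)\quad\text{and}\quad
h_2=bb^*+(1-e_2)(1-e_2)^*
\]
are invertible.
\end{Lem}

\begin{proof}
Realize the algebra in a Hilbert space. If $b'$ exists, the identity
$u=b'bu+(1-e_1)u$ gives $\|u\|^2\le C(h_1u,u)$, so $h_1$ is invertible.
The same argument for the adjoints applies to $h_2$.

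Conversely, $h_1e_1=b^*b$ and $e_2h_2=bb^*$. If $h_1,h_2$ are
invertible, put $b'=e_1h_1^{-1}b^*e_2$. Then $b'b=e_1$ and
$bb'=bb'\,bb^*h_2^{-1}=bb^*h_2^{-1}=e_2$.
\end{proof}

\begin{Theo}\label{sub}
Let $Q,P\in\cA_s$ be idempotents, and let $A=PAQ\in\cA_s$. The following
conditions are equivalent:

a) $A:QH^s\to PH^s$ is a Fredholm operator;

b) $\sigma(A)$ is invertible from $\sigma(Q)$ to $\sigma(P)$ in $\Sigma$;

c) $\sigma_N(A):\op{Im}\sigma_N(Q)\to\op{Im}\sigma_N(P)$ is bijective at
each point of $S^*N\setminus\pi^*S^*X$, and
$\sigma_X(A):\op{Im}\sigma_X(Q)\to\op{Im}\sigma_X(P)$ is bijective at
each point of $S^*X$ (the latter ranges are taken in $L^2(Y_x,W)$).
\end{Theo}

\begin{proof}
Form $h_1,h_2$ from $A,Q,P$. By Atkinson's theorem, a) says that $A$ is
invertible from $Q$ to $P$ in the algebra of all bounded operators
modulo compact ones. By Lemma~\ref{toep}, the three conditions
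therefore say, respectively, that $h_1,h_2$ are invertible modulo
compact operators, that their symbols are invertible in $\Sigma$, and
that their symbols are pointwise invertible. The first two statements
are equivalent by Theorem~\ref{calkin} and spectral permanence. The
last two are equivalent by Lemma~\ref{symb}.
\end{proof}

\section{Boundary value problems}\label{s5}

{\bf 1. Statement of the problem.} Let $M$ be a compact manifold whose
boundary $N=\partial M$ is fibered as above, and let
$D:C^\infty(M,E)\to C^\infty(M,E')$ be an elliptic differential operator
of order $d$. Given a normal coordinate $t\ge0$ and a positive
Laplacian $\triangle$ on $N$, define the Cauchy data of $u$, reduced to
a common order, by
\[
Ju=\bigl(\triangle^{-k/2}(-i\partial_t)^ku|_N\bigr)_{0\le k<d}
\in C^\infty(N,E^d).
\]
The problems introduced in \cite{SS} have the form
\begin{equation}\label{bvp}
Du=f,\qquad BJu=g\in\op{Im}P .
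\end{equation}
Here $P$ is a zero-order family of projections in a bundle $G$ over
$N$, and $B=(B_0,\dots,B_{d-1})=PB$ has components in $\Psi^0(N,\pi)$.
All operators on $N$ are regarded as block operators in
$W=E^d|_N\oplus G$.

For a covector $\zeta\in T^*N$ of unit length in the metric of
$\triangle$, let $L_\pm(\zeta)\subset E^d$ be the space of Cauchy data
of solutions of $\sigma(D)|_N(\zeta,-i\,d/dt)u=0$ that decay as
$t\to\pm\infty$. Let $q(\zeta)$ be the projection onto $L_+$ along
$L_-$, extended to $\zeta\ne0$ by homogeneity of degree zero.

The \textit{Calder\'on--Seeley theorem} \cite{See} (see also
\cite[\S20.1]{Ho}) provides a zero-order pseudodifferential projection
$Q$ with principal symbol $q$ such that, for every real $s$,
\begin{itemize}
\item the range of $D:H^s(M,E)\to H^{s-d}(M,E')$ is closed and has
finite codimension;
\item $J$ defines a Fredholm operator from the kernel of $D$ in
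$H^s(M,E)$ to $QH^{s-1/2}(N,E^d)$.
\end{itemize}
The fibration plays no role in this statement.

\medskip
{\bf 2. Fredholm criterion.} We assume that the traces occurring in
\eqref{bvp} exist on $H^s(M,E)$, that is, $s>k+1/2$ whenever
$B_k\ne0$.\footnote{The range is written as $s>d/2$ in \cite{SS}. For
$d=1$ this is the same condition. For $d>1$ the existence of the traces
has to be understood there as well; it is automatic if $s>d-1/2$.}

\begin{Theo}\label{finite}
The operator
\[
\begin{pmatrix}D\\BJ\end{pmatrix}:H^s(M,E)\longrightarrow
H^{s-d}(M,E')\oplus PH^{s-1/2}(N,G)
\]
is Fredholm if and only if both of the following hold:

1) $\sigma_N(B):\op{Im}\sigma_N(Q)\to\op{Im}\sigma_N(P)$ is an
isomorphism over $S^*N\setminus\pi^*S^*X$;

2) $\sigma_X(B):\op{Im}\sigma_X(Q)\to\op{Im}P_x$ is an isomorphism over
$S^*X$.
\end{Theo}

\begin{proof}
With respect to the decomposition
$H^s(M,E)=(\ker D)^\perp\oplus\ker D$, the operator is triangular. Its
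first diagonal entry, $D|_{(\ker D)^\perp}$, is Fredholm. The second is
the composition of the Fredholm operator $J:\ker D\to QH^{s-1/2}$ with
\begin{equation}\label{red}
BQ:QH^{s-1/2}\longrightarrow PH^{s-1/2}.
\end{equation}
Hence the problem is Fredholm exactly when \eqref{red} is. By
Proposition~\ref{quant}, $B\in\cA_{s-1/2}$, and Theorem~\ref{sub}
applies to \eqref{red}.
\end{proof}

\section{Obstruction to Fredholm problems}\label{s6}

The restriction of $\sigma(D)$ to the boundary defines an element
$[\sigma(D)|_N]$ of $K(T^*N\times\mathbb R)=K^1(T^*N)$. Let
$\pi_!:K^1(T^*N)\to K^1(T^*X)$ be the direct image.

\begin{Theo}\label{obstr}
If $D$ admits a Fredholm problem of the form \eqref{bvp}, then
\[
\pi_![\sigma(D)|_N]=0\in K^1(T^*X).
\]
\end{Theo}

We use two classical facts.

\textit{Atiyah--Bott linearization} (\cite{AB}; explicit homotopies are
given in \cite[\S20.3]{Ho} and \cite[\S2]{SSS}). Up to a sign depending
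on conventions, $[\sigma(D)|_N]$ is the coboundary of
$[L_+]\in K(S^*N)$. In other words, it is the difference element of the
automorphism
\begin{equation}\label{ab}
1+(e^{i\theta}-1)\,q(\zeta)
\end{equation}
of $E^d$ over the boundary of $B^*N\times[0,2\pi]$. At $\theta=0,2\pi$
this automorphism is understood to be the identity.

\textit{Index theorem for families} \cite{AS}. Let $A$ be a continuous
family of zero-order elliptic operators in the fibers, parametrized by
$T=B^*X\times[0,2\pi]$ and invertible over $\partial T$. It has a
homotopy invariant index in $K(T,\partial T)=K^1(T^*X)$, which vanishes
if $A$ is invertible everywhere. If over $\partial T$ the family
consists of bundle automorphisms, then these and the principal symbol
define a difference element $[\sigma(A)]\in K^1(T^*N)$, and
$\op{ind}A=\pi_![\sigma(A)]$.

\begin{proof}[Proof of Theorem \ref{obstr}]
1) The operator \eqref{red} is Fredholm. By Theorem~\ref{sub}, the
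symbol $b=\sigma(BQ)$ is invertible from $\sigma(Q)$ to $\sigma(P)$;
let $b'$ be its inverse. Since $Q$ and $P$ act in different summands of
$W$, the elements $\sigma(Q),b,b',\sigma(P)$ multiply as $2\times2$
matrix units. Thus the usual rotation
\[
e_\varphi=\sigma(Q)\cos^2\varphi+(b+b')\cos\varphi\sin\varphi
+\sigma(P)\sin^2\varphi,\qquad 0\le\varphi\le\pi/2,
\]
consists of idempotents in $\Sigma$. Lift $\sigma(Q),b,b'$ by
Lemma~\ref{symb}, and lift $\sigma(P)$ to the function $w\mapsto P_x$.
The same formula then defines lifts $\widetilde e_\varphi$. Set
\[
A_\varphi(w,\theta)=1+(e^{i\theta}-1)\,\widetilde e_\varphi(w),\qquad
(w,\theta)\in T .
\]
For any idempotent $p$, the element $1+(e^{i\theta}-1)p$ has the inverse
$1+(e^{-i\theta}-1)p$. Hence $A_\varphi$ is elliptic on $T$ and
invertible on $\partial T$, and $A_{\pi/2}$ is invertible on all of
$T$. Therefore $\op{ind}A_0=0$.

2) Over $\partial T$ the family $A_0$ consists of bundle automorphisms,
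by Example~1. Its difference element is defined by the automorphism
\[
1+(e^{i\theta}-1)\,q\bigl(w+c(w)\eta\bigr)
\]
over the boundary of $\{|w|\le1,\ |\eta|\le1\}\times[0,2\pi]$; on the
summand $G$ it is the identity. Deform the function $c$ linearly to
$1$. The argument of $q$ stays nonzero on the faces $|w|=1$ and
$|\eta|=1$, and we arrive at \eqref{ab}. Consequently,
$\pi_![\sigma(D)|_N]=\pm\op{ind}A_0=0$.
\end{proof}

\begin{Rem}
This proof uses only the implication a)$\Rightarrow$b) of
Theorem~\ref{sub}, for which the existence of the homomorphism $\sigma$
is enough. So Theorem~\ref{obstr} does not depend on Lemma~\ref{center}
or Theorem~\ref{calkin}. Note also that Theorems~\ref{finite}
and~\ref{obstr} hold, with the same proofs, for every
$B=PB\in\cA_{s-1/2}$ acting from $E^d$ to $G$.
\end{Rem}

\section{Appendix}

Here we prove Proposition~\ref{quant}, by the classical method of
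expanding a symbol in a series of products. Let $z=(x,y)$ be
coordinates adapted to a trivialization of $\pi$, with dual coordinates
$\zeta=(\xi,\eta)$. We write $D_z=-i\partial_z$, and similarly for $x$
and $y$.

In \cite{SS} one considers symbols $a=(a_N,a_X)$, homogeneous of degree
zero, such that $a_N(z,\xi,t\eta)$ is smooth up to $t=0$, with limit
$a^0(z,\xi,\eta)$, and $a_X(x,\xi)$ is a smooth function with values in
classical $\psi$DO's. The class $\Psi^0(N,\pi)$ consists of the
operators
\begin{equation}\label{qf}
\sum_{\alpha,j}\psi_\alpha\psi'_j\,a_N(z,D_z)\,\chi_\alpha\chi'_j
+\sum_\alpha\psi_\alpha\,r_\alpha(x,D_x)\,\chi_\alpha+K .
\end{equation}
Here $K$ is compact in every $H^s$. The functions $\chi_\alpha(x)$ and
$\chi'_j(y)$ form partitions of unity on the base and the fiber, and
$\psi_\alpha,\psi'_j$ are cutoffs in the corresponding charts with
$\psi_\alpha\chi_\alpha=\chi_\alpha$ and $\psi'_j\chi'_j=\chi'_j$.
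Finally,
\[
r_\alpha(x,\xi)=a_X(x,\xi)-\sum_j\psi'_j\,a^0(z,\xi,D_y)\,\chi'_j
\]
has order $-1$ in the fiber.

\begin{proof}[Proof of Proposition \ref{quant}]
Dropping the indices, we show that the terms of the two sums in
\eqref{qf} belong to $\cA_s$ and have the symbols
\[
\bigl(\psi a_N\chi,\ \psi\,a^0(z,\xi,D_y)\,\chi\bigr)
\qquad\text{and}\qquad(0,\ \psi r\chi),
\]
respectively. These symbols add up to $a$. Since $\cA_s$ is closed and
$\sigma$ is continuous, the claim survives any limit in which both the
operator and its asserted symbol converge in norm. We also use that the
norm of a Fourier multiplier in any $H^s$ is at most the supremum of
its modulus.

1) Consider $\psi a_N(z,D_z)\chi$. Cut $a_N$ off outside a neighborhood
of $\op{supp}\psi$ and expand it in a Fourier series in $z$:
\[
\psi(z)a_N(z,\zeta)=\sum_k\psi(z)e^{ikz}a_k(\zeta).
\]
The numbers $\sup|a_k|$ decrease rapidly, while the norms of
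multiplication by $\psi e^{ikz}$ in $H^s$ grow polynomially. Each $a_k$
is a continuous function on the closure of the set of pairs
$(\zeta/|\zeta|,\eta/|\eta|)$, and so is a uniform limit of polynomials
in these variables. Hence we may assume that $a_N=f(\zeta)g(\eta)$,
where $f$ and $g$ are homogeneous of degree zero and smooth outside the
origin. If $\vartheta$ is a cutoff in the chart equal to $1$ near
$\op{supp}\psi$, then $\psi f(D_z)(1-\vartheta^2)$ is smoothing, and
therefore
\[
\psi f(D_z)g(D_y)\chi\equiv
\bigl(\psi f(D_z)\vartheta\bigr)\bigl(\vartheta g(D_y)\chi\bigr).
\]
This is the product of a $\psi$DO and a family. Its symbol is
$(\psi fg\chi,\ \psi f(\xi,0)g(D_y)\chi)$, as asserted.

2) Consider $\psi r(x,D_x)\chi$. Expand
$\psi r=\sum R_kf_k(\xi/|\xi|)$ in spherical harmonics. The families
$R_k$ of order $-1$ decrease rapidly in every seminorm, and $\sup|f_k|$
grows polynomially. By Lemma~\ref{conj}, it suffices to treat one term.
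After a partition of unity in $y$, it takes the form
$R\,\vartheta f(D_x/|D_x|)\chi$, where $f$ is a polynomial and
$\vartheta,\chi$ are cutoffs in a chart of $N$ with
$R\vartheta\chi=R\chi$.

The operator $R\cdot\vartheta f(D_x/|D_z|)\chi$ is the product of a
family and a $\psi$DO, and it has the asserted symbol
$(0,Rf(\xi/|\xi|)\chi)$. It remains to check that the two operators
differ by a compact one. With $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$,
the function $\mu(\zeta)=f(\xi/|\xi|)-f(\xi/|\zeta|)$ satisfies
\[
|\mu(\zeta)|\le C|\eta|/|\zeta|\le
C\langle\eta\rangle/\langle\zeta\rangle .
\]
Thus $\mu=\mu_0+\sum\eta_j\mu_j$, where
$\mu_0=\mu\langle\eta\rangle^{-2}$ and $\mu_j=\eta_j\mu_0$ are
$O(\langle\zeta\rangle^{-1})$. The difference of the two operators is
\[
(R\vartheta)\,\mu_0(D_z)\chi
+\sum_j(R\vartheta D_{y_j})\,\mu_j(D_z)\chi .
\]
The factors $R\vartheta$ and $R\vartheta D_{y_j}$ are families of order
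at most zero. By Lemma~\ref{conj}, the difference maps $H^s$ boundedly
to $H^{s+1}$, so it is compact in $H^s$.
\end{proof}

\end{document}
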